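\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\id}{\mathrm{id}}
\newcommand{\J}{\mathfrak{I}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\s}{\underline{s}}
\newcommand{\Ss}{\underline{S}}
\newcommand{\Rh}{\hat{\mathcal{R}}_\theta}
\DeclareMathOperator{\tr}{tr}

\title[The word property for twisted involutions]{A short proof of the word
property for twisted involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be an involutive automorphism of a Coxeter system $(W,S)$.
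Hansson and Hultman determined which moves are needed, besides the braid moves,
to pass between the reduced $\underline{S}$-expressions (or involution words) of
a twisted involution. We give a short proof of their theorem, covering both
sufficiency and necessity, for arbitrary $W$ and $\theta$. Its main step
consists in following a single coefficient of a root. Only textbook facts about
Coxeter groups are assumed.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $(W,S)$ be a Coxeter system, and write $m(s,t)$ for the order of $st$, where
$s,t\in S$. A \emph{braid move} changes a word by exchanging an alternating
factor $sts\cdots$ of length $m(s,t)<\infty$ for the factor $tst\cdots$ of the
same length. The combinatorics of reduced words rests on the following theorem
of Matsumoto and Tits.

\begin{Thm}[Word property \cite{Matsumoto,Tits}] \label{word}
The reduced words for an element of $W$ form a single equivalence class under
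braid moves.
\end{Thm}

Now fix an automorphism $\theta$ of $(W,S)$ with $\theta^2=\id$. The elements of
\[
\J(\theta)=\{w\in W\mid \theta(w)=w^{-1}\}
\]
are the \emph{twisted involutions}. They are represented by words in an alphabet
$\Ss=\{\s\mid s\in S\}$, in a way that goes back to Richardson and
Springer~\cite{R-S} and is recalled in Section~\ref{notation}. The shortest
words representing $w$ are its \emph{reduced $\Ss$-expressions}, and they form
the set $\Rh(w)$. This set is closed under braid moves, but it may consist of
several equivalence classes.

Additional moves that join these classes were found, for $\theta=\id$, by Hu and
Zhang in types $A$, $B$, and $D$~\cite{H-Z,H-Z-BD}, and by Hu, Zhang, and Wu in
type~$F_4$~\cite{H-Z-W}. Hamaker, Marberg, and
Pawlowski~\cite[Theorem~7.9]{H-M-P} gave a sufficient but redundant family of
moves for all $W$ and $\theta$, and Marberg~\cite{Marberg1} reduced it by
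computer in the finite and affine types. The general problem was solved by
Hansson and Hultman~\cite{H-H}.

To state their theorem, let $v\in\J(\theta)$ and $x,y\in\Rh(v)$. The
\emph{initial move} $x\leftrightarrow y$ exchanges a prefix $x$ of a reduced
$\Ss$-expression for $y$, or vice versa. We call it a \emph{$J$-move} if $v$ is
the longest element $w_0(J)$ of a finite parabolic subgroup $W_J$, where
$J\subseteq S$. Say that $J$ is \emph{listed} if $\theta(J)=J$ and the type of
$W_J$, together with the restriction $\theta_J$ of $\theta$, is one of the
following:
\begin{itemize}
\item $I_2(m)$ with $3\le m<\infty$, for either choice of $\theta_J$;
\item $I_2(2)$ or $A_3$, with $\theta_J\ne\id$;
\item $B_3$, $D_4$, or $H_3$, with $\theta_J=\id$.
\end{itemize}

\begin{Thm}[Hansson and Hultman {\cite[Theorem~1.2 and Section~4]{H-H}}]
\label{MT}
Let $(W,S)$ and $\theta$ be arbitrary.
\begin{enumerate}
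\item[(a)] For every $w\in\J(\theta)$, the set $\Rh(w)$ is connected by braid
moves and $J$-moves with $J$ listed. A single, suitably chosen $J$-move for each
listed $J$ is enough.
\item[(b)] If $J$ is listed, then $\Rh(w_0(J))$ cannot be connected by braid
moves and initial moves without using a $J$-move.
\end{enumerate}
\end{Thm}

The purpose of this paper is to simplify the proof. As in \cite{H-H}, we use
induction to reduce the theorem to a question about a graph on the right
descents of $w$. That graph, the description of its edges, and the description
of when it is disconnected are all due to Hansson and Hultman. Our contribution
lies in the proofs of the two descriptions.

The first one carries most of the difficulty. In \cite[Lemmas~3.2--3.6]{H-H} it
is obtained by expanding $\Ss$-expressions into ordinary reduced words and
applying the exchange properties of $W$ and $\J(\theta)$.
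Marberg~\cite[Proposition~3.1]{Marberg1}, \cite[Section~4]{Marberg2} has another
argument, which gives more precise information. It starts at the bottom of an
orbit of two letters, computes the top element in each of three cases, and then
transfers the resulting criterion from the bottom to the top. We work directly
from the top and never identify the other end. The observation is that the
letters $\s$ and $\ul t$ act just like right multiplication by $s$ and $t$, as
long as one only looks at coefficients of simple roots outside the relevant
plane. The existence of the required braid move then follows from one
inequality, namely \eqref{key}.

For the second description, \cite[Lemma~3.9]{H-H} separates reducible from
irreducible groups and uses the action of $w_0$ in every finite type. We instead
ask whether a certain permutation of the descents is trivial. This leaves four
groups of rank at least three in which $w_0$ has to be inspected.

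\begin{Remarks}
No result about twisted involutions is assumed below. Their exchange property is
not used, and the three basic lemmas that we need are proved in
Section~\ref{notation}. A reader who knows those lemmas will find the whole
argument in Section~\ref{proof}. The set $S$ may be infinite.
\end{Remarks}

The paper is organised as follows. Section~\ref{notation} contains the
background, and Theorem~\ref{MT} is proved in Section~\ref{proof}. In
Section~\ref{explicit}, which is not needed for the proof, we verify an explicit
choice of moves.

\section{Notation and preliminaries} \label{notation}

We write $e$ for the identity of $W$, $\ell$ for the length function, and
$D_R(w)$ and $D_L(w)$ for the sets of right and left descents of $w$. The
following facts can be found in \cite{B-B} or \cite{Humphreys}.

\begin{enumerate}
\item[(C1)] Let $V$ be the real vector space with basis
$\{\alpha_s\mid s\in S\}$ and bilinear form
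$B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$. The group $W$ acts faithfully on $V$
by $s\beta=\beta-2B(\beta,\alpha_s)\alpha_s$. The \emph{roots} $w\alpha_s$ are
unit vectors, and each is \emph{positive} or \emph{negative}, meaning that all
its non-zero coefficients have that sign. Moreover, $w\alpha_s$ is negative if
and only if $s\in D_R(w)$. Since $s$ changes only the coefficient of $\alpha_s$,
it preserves the sign of every root other than $\pm\alpha_s$.

\item[(C2)] If $J\subseteq S$ and $u$ is the shortest element of $wW_J$, then
$\ell(ux)=\ell(u)+\ell(x)$ for all $x\in W_J$. If also $J\subseteq D_R(w)$, then
$W_J$ is finite and $w=uw_0(J)$.

\item[(C3)] The Coxeter graph of a finite Coxeter group is a forest. It is a
star with at least three vertices exactly in types $A_3$, $B_3$, $D_4$, and
$H_3$. The longest element is central in the last three types. In type $A_3$,
conjugation by it is the non-trivial automorphism of the graph.

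\item[(C4)] There is an associative product $*$ on $W$, the \emph{Demazure
product}, such that $w*s$ is the longer of $w$ and $ws$, and $s*w$ is the longer
of $w$ and $sw$. (Take $a_s=1$ and $b_s=0$ in \cite[Theorem~7.1]{Humphreys}.)
\end{enumerate}

Our notation for twisted involutions is that of \cite{Hultman2,H-H}. For
$w\in\J(\theta)$ and $s\in S$, put $w\s=ws$ if $\theta(s)ws=w$, and
$w\s=\theta(s)ws$ otherwise. A word $[\s_1\cdots\s_k]$ is an
\emph{$\Ss$-expression} for the element $e\s_1\cdots\s_k$, the letters being
applied from left to right. The \emph{rank} $\rho(w)$ is the least number of
letters in an $\Ss$-expression for $w$, and $\Rh(w)$ is the set of expressions
that attain it. Clearly, initial moves preserve $\Rh(w)$.

It is convenient to absorb $\theta$ into $w$. Let $\Theta$ be the isometry of
$V$ given by $\Theta\alpha_s=\alpha_{\theta(s)}$, so that
$\Theta w\Theta=\theta(w)$, and define
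\[
\sigma_w=\Theta w .
\]
This map permutes the roots, and $s\in D_R(w)$ if and only if $\sigma_w\alpha_s$
is negative. Since $\sigma_ws\sigma_w^{-1}$ is the reflection in
$\sigma_w\alpha_s$, the maps $s$ and $\sigma_w$ commute if and only if
$\sigma_w\alpha_s=\pm\alpha_s$. Finally, $w\in\J(\theta)$ if and only if
$\sigma_w^2=1$. In that case $D_L(w)=\theta(D_R(w))$ and
\begin{equation} \label{action}
\sigma_{w\s}=
\begin{cases}
\sigma_ws & \text{if $s$ commutes with $\sigma_w$,}\\
s\sigma_ws & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $w\s\in\J(\theta)$ and $w\s\,\s=w$.

The next three lemmas are well known; see \cite{R-S,Hultman2,H-M-P}. In the
first two, $w\in\J(\theta)$ and $s\in S$, and we set $\delta=-1$ if
$s\in D_R(w)$ and $\delta=1$ otherwise.

\begin{Lemma} \label{length}
The difference $\ell(w\s)-\ell(w)$ equals $\delta$ if $s$ commutes with
$\sigma_w$, and $2\delta$ otherwise.
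\end{Lemma}

\begin{proof}
The first case is clear. In the second, $\sigma_w\alpha_s\ne\pm\alpha_s$, so the
root $\sigma_{\theta(s)w}\alpha_s=s\sigma_w\alpha_s$ has sign $\delta$. Hence
$\ell(\theta(s)ws)=\ell(\theta(s)w)+\delta$, while
$\theta(s)w=\theta(ws)^{-1}$ has length $\ell(w)+\delta$.
\end{proof}

The function $r$ in the next proof is Hultman's formula for the
rank~\cite{Hultman1}, written by means of the eigenspace invariant of
Lusztig~\cite{Lusztig}.

\begin{Lemma} \label{rank}
Every $w\in\J(\theta)$ has an $\Ss$-expression, and $\rho(w\s)=\rho(w)+\delta$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{length}, applying descents repeatedly takes $w$ to $e$. Reversing
the steps gives an expression for $w$ that is \emph{ascending}, in the sense
that every letter increases the length. It is enough to show that ascending
expressions are reduced. This gives the formula for $\delta=1$, and the other
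case follows by interchanging $w$ and $w\s$.

Any two expressions lie in a $\theta$-stable parabolic subgroup of finite rank,
so in comparing them we may assume that $S$ is finite. Put
\[
r(w)=\tfrac12\ell(w)+\tfrac14(\tr\Theta-\tr\sigma_w).
\]
In the first case of \eqref{action} we have $\sigma_w\alpha_s=\delta\alpha_s$,
so the trace changes by $-2\delta$. In the second it does not change. Thus
Lemma~\ref{length} gives $r(w\s)=r(w)+\delta$ in both cases. As $r(e)=0$, every
expression for $w$ has at least $r(w)$ letters, and an ascending one has exactly
that many.
\end{proof}

It follows that $w$ has a reduced $\Ss$-expression ending with $\s_k\cdots\s_1$
if and only if
\begin{equation} \label{suffix}
s_i\in D_R(w\s_1\cdots\s_{i-1})\quad\text{for } 1\le i\le k,
\end{equation}
because both conditions say that $\rho(w\s_1\cdots\s_k)=\rho(w)-k$.

\begin{Lemma} \label{braid}
For $\epsilon=[\s_1\cdots\s_k]$, let
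$d(\epsilon)=\theta(s_k)*\cdots*\theta(s_1)*s_1*\cdots*s_k$. Then $\Rh(w)$ is
the set of shortest words $\epsilon$ with $d(\epsilon)=w$. In particular, it is
closed under braid moves.
\end{Lemma}

\begin{proof}
Let $v\in\J(\theta)$. By Lemma~\ref{length}, $\theta(s)*v*s$ equals $v$ if
$s\in D_R(v)$, and $v\s$ otherwise. So $d(\epsilon)$ is obtained by applying the
letters of $\epsilon$ to $e$, skipping each one that would lower the rank. No
letter of a reduced expression is skipped, and the first claim follows. By
associativity, a braid move does not change $d(\epsilon)$.
\end{proof}

\section{Connecting reduced \texorpdfstring{$\Ss$}{S}-expressions} \label{proof}

\subsection{Lemmas}

Fix $w\in\J(\theta)$ and write $\sigma=\sigma_w$. By \eqref{suffix}, the last
letters of the words in $\Rh(w)$ correspond to the right descents of $w$. The
following graph, taken from \cite{H-H}, records how a braid move can change the
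last letter.

\begin{Defn}
The graph $G(w)$ has vertex set $D_R(w)$. Distinct vertices $s$ and $t$ are
adjacent if two words in $\Rh(w)$, one ending with $\s$ and the other with
$\ul t$, differ by a braid move.
\end{Defn}

\begin{Lemma} \label{edges}
Let $I=\{s,t\}\subseteq D_R(w)$, where $s\ne t$.
\begin{enumerate}
\item[(a)] If $\sigma I\sigma\ne I$, then $s$ and $t$ are adjacent.
\item[(b)] If $\sigma I\sigma=I$, then $s$ and $t$ are adjacent if and only if
$\sigma$, $s$, and $t$ commute pairwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (C2), $m=m(s,t)$ is finite. Let $s_1,s_2,\ldots,s_m$ be the alternating
sequence $s,t,s,\ldots$, and put $v_i=w\s_1\cdots\s_i$. By Lemma~\ref{braid} and
\eqref{suffix}, $s$ and $t$ are adjacent if and only if $s_i\in D_R(v_{i-1})$
for $1\le i\le m$. For $i=1$ this holds by assumption. Whichever cases occur in
\eqref{action}, we have
\begin{equation} \label{coset}
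\sigma_{v_i}\in W_I\,\sigma s_1\cdots s_i .
\end{equation}

(a) The negative roots $\sigma\alpha_s$ and $\sigma\alpha_t$ cannot both lie in
the span of $\alpha_s$ and $\alpha_t$. If they did, the involution $-\sigma$
would preserve the cone generated by $\alpha_s$ and $\alpha_t$, and would
therefore permute these two unit vectors, giving $\sigma I\sigma=I$. By
symmetry, we may thus assume that $\sigma\alpha_t$ involves some $\alpha_q$ with
$q\notin I$.

Let $f(\beta)$ denote the coefficient of $\alpha_q$ in $\beta\in V$. Then $f$ is
$W_I$-invariant, $f(\sigma\alpha_s)\le0$, and $f(\sigma\alpha_t)<0$. For
$2\le i\le m$, the usual formula for dihedral roots gives
$s_1\cdots s_{i-1}\alpha_{s_i}=a\alpha_s+b\alpha_t$, where
\[
a=\frac{\sin(i\pi/m)}{\sin(\pi/m)}\ge0
\quad\text{and}\quad
b=\frac{\sin((i-1)\pi/m)}{\sin(\pi/m)}>0 .
\]
Hence, by \eqref{coset},
\begin{equation} \label{key}
f(\sigma_{v_{i-1}}\alpha_{s_i})=af(\sigma\alpha_s)+bf(\sigma\alpha_t)<0 .
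\end{equation}
So the root $\sigma_{v_{i-1}}\alpha_{s_i}$ is negative, that is,
$s_i\in D_R(v_{i-1})$.

(b) Here \eqref{coset} gives $v_m\in wW_I$, so $\ell(v_m)\ge\ell(w)-m$. If $s$
and $t$ are adjacent, each of the $m$ steps from $w$ to $v_m$ lowers the length,
and must therefore lower it by exactly one. By Lemma~\ref{length}, $s$ commutes
with $\sigma$, and $t$ commutes with $\sigma s$. The first of these facts and
$\sigma I\sigma=I$ show that $t$ commutes with $\sigma$, and hence also with
$s$. Conversely, if the three maps commute, then $m=2$ and
$\sigma_{v_1}\alpha_t=\sigma s\alpha_t=\sigma\alpha_t$ is negative.
\end{proof}

We regard the empty graph $G(e)$ as connected.

\begin{Lemma} \label{components}
The graph $G(w)$ is disconnected if and only if $w=w_0(J)$ for a listed $J$. It
then has two components.
\end{Lemma}

\begin{proof}
Put $J=D_R(w)$, and suppose that $G(w)$ is disconnected. Every vertex belongs to
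a non-adjacent pair, so $\sigma J\sigma=J$ by Lemma~\ref{edges}(a). This means
that $wJw^{-1}=\theta(J)$, whence $wW_J=W_{\theta(J)}w$. The shortest element
$u$ of this coset has no left descent in $\theta(J)$. But (C2) gives
$D_L(u)\subseteq D_L(w)=\theta(J)$. Hence $u=e$, $w=w_0(J)$, and
$\theta(J)=D_L(w)=J$.

It remains to examine $w=w_0(J)$, where $W_J$ is finite, $\theta(J)=J$, and
$|J|\ge2$. In this situation $\psi(s)=\sigma s\sigma=\theta(wsw)$ defines a
permutation $\psi$ of $J$ with $\psi^2=\id$. We read off the edges from
Lemma~\ref{edges}.

If $|J|=2$, the two vertices are adjacent exactly when they commute and
$\psi=\id$, that is, in type $I_2(2)$ with $\theta_J=\id$. This is the only
dihedral case that is not listed.

If $|J|\ge3$ and $\psi(s)\ne s$ for some $s$, then every vertex outside
$\{s,\psi(s)\}$ is adjacent to both $s$ and $\psi(s)$. So $G(w)$ is connected.

If $|J|\ge3$ and $\psi=\id$, then $G(w)$ is the complement of the Coxeter graph
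of $W_J$. It is disconnected if and only if the Coxeter graph has a spanning
complete bipartite subgraph. A forest has such a subgraph precisely when it is a
star, and the components of the complement are then the centre and the set of
leaves. Since $\psi=\id$ says that $\theta_J$ is conjugation by $w_0(J)$, (C3)
yields exactly the four remaining listed cases.
\end{proof}

\subsection{Proof of the main result}

For each listed $J$, choose $x_J,y_J\in\Rh(w_0(J))$ whose last letters belong to
different components of $G(w_0(J))$. This is possible by \eqref{suffix} and
Lemma~\ref{components}.

\begin{proof}[Proof of Theorem~\ref{MT}]
(a) Call two words equivalent if they are connected by braid moves and the moves
$x_J\leftrightarrow y_J$. We use induction on $\rho(w)$, the case $w=e$ being
trivial. For $s\in D_R(w)$, the words in $\Rh(w)$ that end with $\s$ are
obtained by appending $\s$ to the words in $\Rh(w\s)$. By induction, they lie in
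one equivalence class $C_s$. If $s$ and $t$ are adjacent in $G(w)$, then
$C_s=C_t$. This settles the case where $G(w)$ is connected. Otherwise, by
Lemma~\ref{components}, $w=w_0(J)$ with $J$ listed, and the move
$x_J\leftrightarrow y_J$ shows that the two components give the same class.

(b) Let $w=w_0(J)$. On a word in $\Rh(w)$, an initial move that is not a
$J$-move changes only a proper prefix, so it fixes the last letter. A braid move
keeps the last letter in its component of $G(w)$. Hence no sequence of such
moves takes $x_J$ to $y_J$.
\end{proof}

\section{Explicit initial moves} \label{explicit}

Explicit choices of $x_J$ and $y_J$ appear in \cite[Theorem~4.1]{H-H} and in
\cite[Section~1]{Marberg1}. The list below is Marberg's, up to one braid move in
type~$A_3$. Lemma~\ref{braid} allows it to be verified without multiplying out
the words.

When $J$ is listed and $|J|\ge3$, let $c$ be the centre of its Coxeter graph,
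let $a$ be a leaf, and let $P$ be a word that consists of the underlined leaves,
each used once.

\begin{Prop}
In Theorem~\ref{MT}(a), one may use the following moves:
\begin{itemize}
\item in type $I_2(m)$ with $J=\{s,t\}$, the move
$[\s\,\ul t\,\s\cdots]\leftrightarrow[\ul t\,\s\,\ul t\cdots]$, where each side
has $\lceil(m+1)/2\rceil$ letters if $\theta_J=\id$, and $\lceil m/2\rceil$
letters otherwise;
\item in type $A_3$, the move
$[\ul c\,P\,\ul c]\leftrightarrow[\ul a\,\ul c\,P]$;
\item in types $B_3$ and $D_4$, the move
$[(\ul c\,P)^2]\leftrightarrow[(P\,\ul c)^2]$;
\item in type $H_3$, the move $[(\ul c\,P)^3]\leftrightarrow[(P\,\ul c)^3]$.
\end{itemize}
\end{Prop}

\begin{proof}
By the proof of Lemma~\ref{components}, the two last letters in each move lie in
different components. We must show that all the words belong to $\Rh(w_0)$,
where $w_0=w_0(J)$. By Lemma~\ref{rank}, reducedness can be tested in $W_J$, so
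we assume $S=J$.

In the dihedral case, reduced $\Ss$-expressions are alternating. The map $d$
sends an alternating word with $k$ letters to an alternating Demazure product
with $2k-1$ factors if $\theta=\id$, and with $2k$ factors otherwise. Such a
product equals $w_0$ exactly when it has at least $m$ factors, so
Lemma~\ref{braid} gives the claim.

In types $A_3$, $B_3$, $D_4$, $H_3$, we have $\sigma_{w_0}=-1$ and
$\ell(w_0)=6,9,12,15$, respectively. The formula $\rho=r$ from the proof of
Lemma~\ref{rank} gives $\rho(w_0)=4,6,8,9$, so the words have the right lengths.
Let $p$ be the product of the leaves, and let $h=4,6,6,10$ be the Coxeter
number. By \cite[Chapter~V, \S6.2]{Bourbaki}, $(cp)^{h/2}=w_0$. This product
involves $|J|h/2=\ell(w_0)$ generators, so it is also a Demazure product. Since
$w_0*x=x*w_0=w_0$ for all $x$, both alternating Demazure products of $c$ and $p$
with $h+1$ factors equal $w_0$. Finally, $d$ sends each of our words to one of
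these two products, because $\theta$ fixes $c$ and $p$, $c*c=c$, $p*p=p$, and,
in type $A_3$, $\theta(a)*a=p$.
\end{proof}

\end{document}
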